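\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\del}{\partial}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title[Optimal rank jumps for $A$-hypergeometric systems]
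{Optimal rank jumps for $A$-hypergeometric systems\\
through the dimension of the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the size of a rank jump of an $A$-hypergeometric system
depends on the dimension $e$ of the set of rank-jumping parameters at the
given parameter. Let $A$ have $d\ge3$ rows. An isolated jump is
$O(\vol(A)^{(d-2)/d})$, and the exponent is optimal. In fact every positive
integer is the jump of a matrix that has a single rank-jumping parameter,
volume of the smallest possible order, and no Laurent polynomial solution at
that parameter. For $0\le e\le(d-1)/2$ the rank is at most
$\bigl(\binom{d-1}{e}+o(1)\bigr)\vol(A)$ as the volume grows, and the
binomial coefficient is optimal. We also find the optimal coefficient for all
larger $e$, and for homogeneous matrices.
\end{abstract}

\maketitle

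\section{Introduction}

The coefficients of the binomial series $(1+x)^\beta$ obey a two-term
recursion, and this recursion amounts to a differential equation for the
series. Gelfand, Graev, Kapranov and Zelevinsky \cite{GGZ,GKZ} carried the
principle over to several variables by letting an integer matrix encode the
recursions. Their equations govern roots of polynomials, periods of toric
hypersurfaces and many classical special functions. The number of solutions
is usually a volume, but at some parameters it is larger. We recall the
standard instance before giving the definitions.

\begin{example}[\cite{ST}]
The matrix
$\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$
has volume $4$. Its system has four independent solutions at every parameter
except $(1,2)$. There it has five, two of which are $x_2^2/x_1$ and
$x_3^2/x_4$.
\end{example}

Throughout, $A=(a_{ij})$ is an integer $d\times n$ matrix whose columns
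$a_1,\dots,a_n$ generate $\ZZ^d$ and lie in an open half-space bounded by a
hyperplane through the origin. It is \emph{homogeneous} if some linear form
takes the value $1$ on all columns. We put $C=\RR_{\ge0}A$,
$\Delta_A=\conv(0,a_1,\dots,a_n)$ and $S_A=\CC[\NN A]$. The number $\vol(A)$
is $d!$ times the Euclidean volume of $\Delta_A$.

\begin{definition}
For $\beta\in\CC^d$, the \emph{$A$-hypergeometric system} $H_A(\beta)$ is
generated by the operators
\[
\sum_{j=1}^na_{ij}x_j\del_j-\beta_i\quad(1\le i\le d),\qquad
\del^u-\del^v\quad(u,v\in\NN^n,\ Au=Av).
\]
The operators of the second kind generate the \emph{toric ideal} $I_A$. The
\emph{rank} of $H_A(\beta)$ is the dimension of its space of holomorphic
solutions near a generic point.
\end{definition}

The rank is finite and at least $\vol(A)$, with equality for generic $\beta$
\cite{GKZ,Ado,SST,MMW}. The difference is the \emph{jump} at $\beta$. The
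parameters with positive jump form the \emph{exceptional set} $\cE(A)$, a
finite union of affine subspaces of dimension at most $d-2$ \cite{MMW}.

\medskip
\noindent\textbf{Question A:} How large can a jump be?
\medskip

For monomial curves it is at most one \cite{CDD}. Matusevich and Walther
\cite{MW} found homogeneous $d\times2d$ matrices with jump $d-1$ by writing
down Laurent polynomial solutions. Okuyama \cite{Oku} and Berkesch \cite{Ber}
then studied combinatorial formulas for the jump. The ratio of rank to volume
is at most $4^d$ for homogeneous $A$ \cite{SST} and at most $4^{d+1}$ in
general \cite{BFM}. Saito, Sturmfels and Takayama asked whether it is bounded
by a polynomial in $d$, and Fern\'andez-Fern\'andez \cite{Fer} showed that it
is not. Berkesch and Fern\'andez-Fern\'andez proved that its supremum is
$d-1$ over the so-called simple parameters when $d\ge3$ \cite{BF1}, and $2$
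over all parameters when $d=3$ \cite{BF2}.

These large jumps differ in one respect from those of \cite{MW}. The matrices
of Matusevich and Walther have just one exceptional parameter
(Example~\ref{ex:MW}). The extremal parameters in \cite{BF1} fill a line, and
those in \cite{Fer} lie on exceptional subspaces whose dimension grows with
$d$. Write $\dim_\beta\cE(A)$ for the largest dimension of a component of
$\cE(A)$ through $\beta$.

\medskip
\noindent\textbf{Questions B:}
\begin{enumerate}
\item How large can the jump at an isolated point of $\cE(A)$ be?
\item Is such a jump always accompanied by Laurent or Puiseux polynomial
solutions, as in the examples observed in \cite{MW}?
\item How does the largest possible rank depend on $\dim_\beta\cE(A)$?
\end{enumerate}
\medskip

Our first theorem answers the first two questions. A \emph{Puiseux
polynomial} is a finite linear combination of monomials $x^v$ with
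$v\in\CC^n$. Constants implied by $O(\cdot)$ depend only on $d$.

\begin{theorem}\label{thm:isolated}
Let $d\ge3$.
\begin{enumerate}
\item For every integer $\kappa\ge1$ there is a homogeneous matrix $A$ with
$d$ rows such that $\cE(A)$ is a single point $\beta$,
\[
\rk(H_A(\beta))-\vol(A)=\kappa\qquad\text{and}\qquad
\vol(A)=O\bigl(\kappa^{d/(d-2)}\bigr).
\]
Moreover $H_A(\beta)$ has no nonzero Puiseux polynomial solution.
\item For every $A$, homogeneous or not, and every isolated point $\beta$ of
$\cE(A)$,
\[
\rk(H_A(\beta))-\vol(A)=O\bigl(\vol(A)^{(d-2)/d}\bigr).
\]
\end{enumerate}
\end{theorem}

It was noticed in \cite{Fer} that a jump can exceed the number of Laurent
polynomial solutions; in part (1) there are none at all. For the third
question put
\[
b(d,e)=\max_{0\le i\le e}\binom di\quad\text{for }e\ge0,\qquad
b(d,e)=1\quad\text{for }e<0.
\]

\begin{theorem}\label{thm:all}
Let $d\ge3$ and $0\le e\le d-2$. If $\beta\in\cE(A)$ and
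$\dim_\beta\cE(A)\le e$, then:
\begin{enumerate}
\item $\rk(H_A(\beta))\le b(d,e+1)\vol(A)$;
\item $\rk(H_A(\beta))\le b(d-1,e)\vol(A)
+O\bigl(\vol(A)^{(d-1)/(d+1)}\bigr)$;
\item for homogeneous $A$, $\;\rk(H_A(\beta))\le b(d-2,e-1)\vol(A)
+O\bigl(\vol(A)^{(d-2)/d}\bigr)$.
\end{enumerate}
For every $d$ and $e$, the coefficients of $\vol(A)$ in \textup{(2)} and
\textup{(3)} are optimal. When they exceed $1$, they are approached by
matrices with fewer than $2d$ columns.
\end{theorem}

Part (1) shows that the question of Saito, Sturmfels and Takayama has a
positive answer whenever $\dim_\beta\cE(A)$ stays bounded. For isolated jumps
the supremum of the ratio of rank to volume lies between $(d+4)/6$ and $d$, by
Example~\ref{ex:segre}. For $d=3$ the hypothesis always holds with $e=1$. So,
with no condition on the parameter, the largest jump of a homogeneous matrix
with three rows and volume at most $V$ has order exactly $V^{1/3}$.

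We do not determine the exact maximum at a given volume. In particular we do
not know whether the error term in (2) can be omitted when $e\ge1$.

The exponent $(d-2)/d$ comes from Andrews' bound on the number of vertices of
a lattice polytope \cite{And}. The dependence on $e$ comes from the
Boij--S\"oderberg theory of complexes, due to Eisenbud and Erman \cite{EE}.

\section{The first isolated jumps}

This section computes the jump in the simplest situation and applies the
result to two examples. The setting is the Euler--Koszul homology of
\cite{MMW}, with scalars extended to $\KK=\CC(x_1,\dots,x_n)$.

Write $t^m$ for the monomials of $\KK[\NN A]$, and put
$f_i=\sum_ja_{ij}x_jt^{a_j}$. On any $\ZZ^d$-graded $\KK[\NN A]$-module $M$
there are commuting $\KK$-linear operators
\[
D_i(p)=(m_i-\beta_i)p+f_ip\qquad(p\in M_m).
\]
Let $H_q(M)$ denote their Koszul homology. For a linear form
$h=(h_1,\dots,h_d)$ we put $D_h=\sum h_iD_i$. In the Weyl algebra, modulo the
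left ideal generated by $I_A$, right multiplication by the $i$th Euler
operator of $H_A(\beta)$ is $D_i$. Hence, by \cite[Theorem~1.4.19]{SST},
\begin{equation}\label{eq:rank}
\rk(H_A(\beta))=\dim_\KK H_0(\KK[\NN A]).
\end{equation}

For a face $F$ of $C$, let $\NN F$ and $\ZZ F$ be generated by the columns in
$F$. For $\lambda\in\ZZ^d$ put
\[
U(F,\lambda)=\bigcup_{G\supseteq F,\ \lambda\in\NN A+\ZZ G}
\operatorname{relint}(G+\RR F),
\]
where $G$ runs over faces of $C$. Call $(F,\lambda)$ \emph{exceptional} if the
cohomology with compact supports $H^i_c(U(F,\lambda);\CC)$ is nonzero for some
$i<d$.

\begin{lemma}\label{lem:E}
If $(F,\lambda)$ is exceptional then $\lambda+\CC F\subseteq\cE(A)$. Every
component of $\cE(A)$ arises in this way.
\end{lemma}

\begin{proof}
By \cite[Theorem~9.1]{MMW}, $\cE(A)$ is the Zariski closure of the set of
degrees of $\bigoplus_{i<d}H^i_\fm(S_A)$, where $t^m$ has degree $m$ and $\fm$
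is the graded maximal ideal. Local cohomology is computed by the Ishida
complex, whose $i$th term is $\bigoplus_{\dim G=i}\CC[\NN A+\ZZ G]$
\cite[\S6.2]{BH}. Let $u\in\NN F$ lie sufficiently deep in $F$. In degree
$\lambda-u$ only faces containing $F$ contribute, and we obtain the cellular
complex that computes $H^*_c(U(F,\lambda))$. This proves the first claim. The
graded dual of $H^i_\fm(S_A)$ has a finite filtration by shifts of rings
$\CC[\NN F]$. So each component is the closure of a set $\lambda-\NN F$ of
degrees of some $H^i_\fm(S_A)$ with $i<d$, which proves the second.
\end{proof}

The binomial coefficient in the next lemma is familiar from the theory of
Buchsbaum rings \cite{SV}. For $s=1$ the formula agrees with the one for
simple parameters in \cite{Oku,Ber}.

\begin{lemma}\label{lem:jump}
Let $A$ be homogeneous. Suppose that $H^i_\fm(S_A)$ vanishes for all $i<d$
except $i=s$, and that $H^s_\fm(S_A)$ has dimension $\kappa>0$ and is
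concentrated in degree $\beta$. Then $\cE(A)=\{\beta\}$, and the jump at
$\beta$ is $\binom{d-1}{s}\kappa$.
\end{lemma}

\begin{proof}
The first claim follows from \cite[Theorem~9.1]{MMW}. Use the $\ZZ$-grading in
which the columns have degree one. The $f_i$ form a linear system of
parameters of $\KK[\NN A]$ \cite{GKZ} and are the leading parts of the $D_i$.
Hence the $H_q(\KK[\NN A])$ are finite-dimensional, with Euler characteristic
$\vol(A)$.

For a graded module $M$ let $\widehat M$ be the space of formal sums
$\sum_{k\le k_0}p_k$, with $p_k$ of degree $k$. This functor is exact, and it
leaves $\KK[\NN A]$ unchanged. If the Koszul complex of the $f_i$ on $M$ is
exact, so is that of the $D_i$ on $\widehat M$: a cycle is written as a
boundary one degree at a time, starting at the top. This applies to
$M=\KK[\NN A+\ZZ G]$ for $G\ne\{0\}$, where the $f_i$ generate the unit ideal.
So $H_*(\KK[\NN A])$ is the hyperhomology of the completed Ishida complex.
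Writing $H^i$ for local cohomology over $\KK$, we get exact sequences
\[
H_{q+d+1}(\widehat{H^d})\to H_{q+s}(H^s)\to H_q(\KK[\NN A])\to
H_{q+d}(\widehat{H^d}).
\]
The outer terms vanish for $q\ge1$, and the $D_i$ act as zero on $H^s$. The
jump is therefore
$\kappa\sum_{q\ge1}(-1)^{q-1}\binom d{q+s}=\kappa\binom{d-1}s$.
\end{proof}

Below, $\be_i$ denotes a standard basis vector. Recall that normal semigroup
rings are Cohen--Macaulay \cite[\S6.3]{BH}.

\begin{example}\label{ex:MW}
After row operations, the matrix of \cite{MW} has the columns $(\be_1,c)$ for
$c\in\{0,1,3,4\}$, and $(\be_i,c)$ for $2\le i\le d-1$ and $c\in\{0,1\}$. The
only lattice point of $C$ outside $\NN A$ is $\beta=(\be_1,2)$.
Lemma~\ref{lem:jump} applies with $s=\kappa=1$. So $\beta$ is the only
exceptional parameter, and its jump is exactly $d-1$.
\end{example}

\begin{example}\label{ex:segre}
Let $d\ge3$, and take the columns $(\be_i,c)$ for $1\le i\le d-1$ and
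$c\in\{0,1,3\}$. The volume is $3(d-1)$. The lattice points of $C$ outside
$\NN A$ are the points $(u,3|u|-1)$ with $0\ne u\in\NN^{d-1}$. Thus the
normalization of $S_A$, modulo $S_A$, is the maximal ideal of a polynomial
ring in $d-1$ variables, shifted by $\beta=(0,\dots,0,-1)$.
Lemma~\ref{lem:jump} applies with $s=2$ and $\kappa=1$. So $\cE(A)=\{\beta\}$,
the jump is $\binom{d-1}2$, and the rank is $\frac{d+4}{6}\vol(A)$.
\end{example}

\section{Constructing large jumps}

We begin with Theorem~\ref{thm:isolated}(1), which we prove in three lemmas.
They determine, in turn, the semigroup, its local cohomology and the Puiseux
polynomial solutions.

Fix $d\ge3$ and $\kappa\ge1$. Put $r=d-2$ and
$q=\lceil(\kappa+1)^{1/r}\rceil$. Let $g$ be the piecewise linear function on
$[0,2q]$ that interpolates $y(2q-y)$ at the integers, and let
\[
Q=\{(y,z)\in[0,2q]^r\times\RR:\ 0\le z\le1+g(y_1)+\dots+g(y_r)\}.
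\]
Lattice paraboloids of this kind are a standard example for the sharpness of
Andrews' theorem. The lattice polytope $Q$ has dimension $d-1$ and volume
$O(q^d)$. It has one upper facet above each unit cube. The $q^r$ facets above
the cubes $\prod_i[2k_i,2k_i+1]$ are pairwise disjoint; choose $\kappa+1$ of
them.

Let $\Gamma\subset\RR^d$ be the cone over $\{1\}\times dQ$, and let
$F_0,\dots,F_\kappa$ be its facets that correspond to the chosen ones. Put
$\Sigma=\Gamma\cap\ZZ^d$. Let $\Omega\subset\Sigma$ consist of the points in
the interior of $\Gamma$ or in the relative interior of some $F_i$. Then
$\Omega+\Sigma\subseteq\Omega$. Every $m\in\Omega$ has positive last
coordinate, so $m-\be_d\in\Sigma$.

Let $\iota$ be the linear map that doubles the last coordinate. Let
$\Sigma_1$ and $\Omega_1$ be the subsets of points with first coordinate $1$.
We take
\[
\beta=(0,\dots,0,-1),\qquad
A=\iota(\Sigma_1)\cup\bigl(\iota(\Omega_1)+\beta\bigr).
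\]

\begin{lemma}\label{lem:semigroup}
We have $\NN A=\iota(\Sigma)\sqcup(\iota(\Omega)+\beta)$ and $\ZZ A=\ZZ^d$.
Moreover $\conv(A)=\iota(\{1\}\times dQ)$, so that
$\vol(A)=O(\kappa^{d/(d-2)})$.
\end{lemma}

\begin{proof}
The right side of the first formula is a semigroup, because
$\Omega+\Sigma\subseteq\Omega$ and
$(\iota(m)+\beta)+(\iota(m')+\beta)=\iota(m+m'-\be_d)$.

A lattice point of $kdQ$, with $k\ge2$, is a positive combination of at most
$d$ vertices of $Q$ whose coefficients sum to $kd$. By repeatedly subtracting
$1$ from a coefficient greater than $1$, we can reduce the sum to $d$. Hence
every nonzero $m\in\Sigma$ is $p+m'$, where $m'\in\Sigma$ and $p\in\Sigma_1$
lies in the relative interior of the same face as $m$. So $\Sigma_1$ generates
$\Sigma$, and $\Omega=\Omega_1+\Sigma$. This gives the first formula.

The group $\ZZ A$ contains $\iota(\ZZ^d)$ and a vector with odd last
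coordinate, so it is $\ZZ^d$. Finally, for $m\in\Omega_1$ the column
$\iota(m)+\beta$ is the midpoint of the columns $\iota(m)$ and
$\iota(m-\be_d)$.
\end{proof}

\begin{lemma}\label{lem:lc}
The module $H^i_\fm(S_A)$ vanishes for $i<d-1$. For $i=d-1$ it has dimension
$\kappa$ and is concentrated in degree $\beta$.
\end{lemma}

\begin{proof}
Let $S=\CC[\Sigma]$, and let $I$ be the ideal spanned by $\Omega$. By
Lemma~\ref{lem:semigroup}, $S_A$ is the direct sum, as an $S$-module, of the
Cohen--Macaulay ring $S$ and a copy of $I$ shifted by $\beta$. Put
$S_i=\CC[F_i\cap\ZZ^d]$. The canonical modules $\omega$ of $S$ and $\omega_i$
of $S_i$ are spanned by the relatively interior lattice points
\cite[Theorem~6.3.5]{BH}. So there is an exact sequence
$0\to\omega\to I\to\bigoplus_i\omega_i\to0$. Applying $\Hom_S(-,\omega)$
gives $\Ext^p_S(I,\omega)=0$ for $p\ge2$, and a graded exact sequence
\[
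S\longrightarrow\bigoplus_{i=0}^\kappa S_i\longrightarrow
\Ext^1_S(I,\omega)\longrightarrow0 .
\]
The $i$th component of the image of $1$ is a scalar. It is the class of the
extension of $\omega_i$ by $\omega$ contained in $I$, and it is nonzero since
$I$ is torsion-free. The $F_i$ meet only at the origin. Hence the first map is
onto in every nonzero degree, and its cokernel in degree zero has dimension
$\kappa$. Local duality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:nopoly}
The system $H_A(\beta)$ has no nonzero Puiseux polynomial solution.
\end{lemma}

\begin{proof}
Suppose $\varphi\ne0$ is one. The set $\sigma=\{j:v_j\notin\NN\}$ attached to
a monomial $x^v$ is unchanged by any derivative that does not kill it. So we
may assume that all monomials of $\varphi$ have the same $\sigma$. The
$\del_j$ with $j\notin\sigma$ then act nilpotently on $\varphi$, and no
nonzero polynomial in the other $\del_j$ kills $\varphi$. It follows that
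$I_A\subseteq\langle\del_j:j\notin\sigma\rangle$. This means that $\sigma$
indexes all the columns on some face of $C$, and that these columns are
linearly independent. Every edge of $\conv(A)$ contains at least three
columns, so $\sigma\subseteq\{j\}$ for some vertex $a_j$.

For a monomial $x^v$ of $\varphi$ we have $Av=\beta$, and the first coordinate
shows that $v_j\in\ZZ$. Thus $\beta+Na_j\in\NN A$ for large $N$. By
Lemma~\ref{lem:semigroup} this gives $Na_j\in\iota(\Omega)$. But $\Omega$ has
no point on an extreme ray of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}\textup{(1)}]
Combine the three lemmas with the case $s=d-1$ of Lemma~\ref{lem:jump}.
\end{proof}

We turn to exceptional sets of positive dimension. Fix $1\le k\le r$ and a
large number $p$. Choose distinct primes $p_L\ge p$, indexed by the
$(k-1)$-subsets $L$ of $\{1,\dots,r\}$, and put
\[
N=\prod_Lp_L,\qquad c_i=\prod_{L\ni i}p_L .
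\]
For $J\subseteq\{1,\dots,r\}$ we then have
\begin{equation}\label{eq:gcd}
\gcd(N,\,c_i:i\in J)=1\iff|J|\ge k .
\end{equation}
Let $A$ be the $(r+1)\times(2r+1)$ matrix with columns $(\be_i,0)$,
$(\be_i,c_i)$ and $(0,N)$. For $k=1$ this is the matrix of \cite{BF1}. Let
$A'$ be obtained from $A$ by adding a zero column and then a first row of
ones. Take real numbers $\xi_0,\xi$ with $1,\xi_0,\xi$ linearly independent
over $\mathbb Q$. Put $\beta=(0,\dots,0,\xi)$ and $\beta'=(\xi_0,\beta)$.

\begin{proposition}\label{prop:series}
As $p\to\infty$, both $\rk(H_A(\beta))/\vol(A)$ and
$\rk(H_{A'}(\beta'))/\vol(A')$ are at least $\binom rk-o(1)$. The components
of $\cE(A)$ through $\beta$ have dimension at most $k$, and those of $\cE(A')$
through $\beta'$ have dimension at most $k+1$.
\end{proposition}

\begin{proof}
The polytope $\Delta_A$ consists of vertical edges of lengths
$N,c_1,\dots,c_r$ over the vertices of a standard simplex, together with their
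convex hull. Hence
\[
\vol(A)=\vol(A')=N+c_1+\dots+c_r\le N(1+r/p).
\]

Denote the variables belonging to $(\be_i,0)$, $(\be_i,c_i)$, $(0,N)$ by
$x_i$, $y_i$, $z$. For a $k$-subset $J$ and a unit $\rho$ modulo $N$, put
\[
\varphi_{J,\rho}=
\sum_{\substack{u\in\ZZ_{>0}^J\\ c\cdot u\equiv\rho\ (N)}}
\frac{z^{s(u)}}{\Gamma(s(u)+1)}
\prod_{i\in J}\frac{(-1)^{u_i}}{u_i}\Bigl(\frac{x_i}{y_i}\Bigr)^{u_i},
\qquad s(u)=\frac{\xi+c\cdot u}{N}.
\]
The sum is nonempty by \eqref{eq:gcd}. Its exponent vectors lie in one coset
of $\ker_\ZZ(A)$, parametrized by the $u\in\ZZ^r$ with $c\cdot u\equiv\rho$.
The exponent vector belonging to $u$ has exactly $|\supp u|$ negative integer
entries, and $|\supp u|\ge k$ by \eqref{eq:gcd}. So $\varphi_{J,\rho}$ is, up
to a scalar, the $\Gamma$-series of an exponent with minimal negative support.
Such a series is a formal solution; see \cite[Proposition~3.4.13]{SST} and,
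for inhomogeneous matrices, \cite[\S5]{DMM}.

For $A'$, multiply the term of $u$ by
$w^{\xi_0-s(u)}/\Gamma(\xi_0-s(u)+1)$, where $w$ is the new variable. The same
argument applies. In both cases the coefficients grow at most polynomially, so
the series converge when the $|x_i/y_i|$ are small. Different pairs $(J,\rho)$
give disjoint sets of monomials. We obtain $\binom rkN\prod_L(1-1/p_L)$
independent solutions, which proves the first claim.

Now let $\beta\in\lambda+\CC F$ with $\lambda\in\ZZ^{r+1}$. The cone of $A$ is
an orthant, and $F$ contains $(0,N)$ because $\xi\notin\ZZ$. So $F$ is spanned
by $(0,N)$ and the columns with index $i$ in some set $J$, and
$\lambda\in\ZZ^J\times\ZZ$. If $|J|\ge k$, then $\lambda\in\ZZ F$ by
\eqref{eq:gcd}. In that case $U(F,\lambda)$ is the whole closed cone
$C+\RR F$, which has no cohomology with compact supports below the top degree.
So an exceptional pair has $\dim F=|J|+1\le k$, and Lemma~\ref{lem:E} applies.

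For $A'$, the numbers $\xi$, $N\xi_0-\xi$ and $\xi_0$ are not integers. This
excludes the faces contained in the bottom facet, in the top facet, or in the
facet that misses the vertical edge of length $N$. The remaining faces are
indexed by sets $J$ as before and have dimension $|J|+2$. The rest of the
argument is unchanged.
\end{proof}

\section{Bounding the jumps}

The upper bounds are also proved in a series of lemmas. We first count faces
of lattice cones. We then bound the rank by the numbers of generators of
certain squarefree monomial ideals, and finally we estimate those numbers.

The first lemma is a version of Andrews' theorem \cite{And} for cones. The
idea of deducing such a bound from approximation by polytopes with fewer
vertices appears in \cite{RSW}.

\begin{lemma}\label{lem:andrews}
Let $d\ge3$, and let $X$ be a set of lattice points of $q\Delta_A$, where
$q\ge1$ depends only on $d$. If no element of $X$ lies in the cone generated
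by the others, then $|X|=O(\vol(A)^{(d-2)/d})$.
\end{lemma}

\begin{proof}
By adding columns of $A$ that are independent modulo the span of $X$, we may
assume that $X$ spans $\RR^d$. Choose a basis in $X$ whose determinant has
the largest absolute value $v$. Then $1\le v\le q^d\vol(A)$. In the
coordinates of this basis $X$ lies in the cube $B=[-1,1]^d$, by Cramer's rule.
Every full-dimensional simplex with vertices in $X\cup\{0\}$ has volume at
least $1/(d!\,v)$ in these coordinates.

Let $0<\eta\le1$. By \cite{BI}, a compact convex subset of $[-1,1]^{d-1}$
contains $O(\eta^{-(d-2)/2})$ points whose convex hull approximates it within
Hausdorff distance $\eta$. Apply this to the intersection of $\RR_{\ge0}X$
with each facet of $B$. Each of the resulting points lies in a cone generated
by $d$ elements of $X$. So there is $X'\subseteq X$, containing the basis,
such that $|X'|=O(\eta^{-(d-2)/2})$ and
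$B\cap(\RR_{\ge0}X\setminus\RR_{\ge0}X')$ has volume $O(\eta)$.

Add the other elements of $X$ one at a time. Each lies beyond a facet of the
current cone. With the origin and $d-1$ independent generators of that facet,
it spans a simplex in $B$ whose interior lies in the new cone but not in the
old one. Hence $|X|-|X'|=O(\eta v)$. Now take $\eta=v^{-2/d}$.
\end{proof}

The second assertion below is known \cite{KS,BL}; we include the short
deduction.

\begin{lemma}\label{lem:faces}
The cone $C$ has $O(\vol(A)^{(d-2)/d})$ faces. A lattice polytope of
dimension $D\ge2$ and normalized volume $V$ has at most
$c_DV^{(D-1)/(D+1)}$ complete flags of faces, where $c_D$ depends only on $D$.
\end{lemma}

\begin{proof}
For each nonzero face $F$ let $u_F$ be a sum of $\dim F$ independent columns
in $F$. It lies in the relative interior of $F$. The $u_F$ with $F$ of a fixed
dimension satisfy the hypothesis of Lemma~\ref{lem:andrews}.

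For a polytope, define $u_F$ in the same way in the cone over it, using the
vertices as columns. To a flag $F_1\subset\dots\subset F_k$ of faces of this
cone, with $\dim F_i=i$, attach the point $u_{F_1}+\dots+u_{F_k}$. For fixed
$k$ these points are distinct and in convex position. Indeed, those with
$F_k=F$ lie in the relative interior of $F$ and form a translate of a subset
of the points for $k-1$, so we can use induction. Apply
Lemma~\ref{lem:andrews} in dimension $D+1$, with $k=D$.
\end{proof}

Let $T$ be the triangulation of $C$ obtained from a pulling triangulation of
the facets of $\Delta_A$ that miss the origin. Its vertex set $W$ indexes
columns of $A$. It is regular \cite{DRS}: there is a convex, positively
homogeneous function $\psi$ on $C$ whose domains of linearity are the maximal
cones of $T$. Every maximal simplex comes from a flag of $\Delta_A$, and from
a flag of $\conv(A)$ if $A$ is homogeneous. So by Lemma~\ref{lem:faces} the
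number $f(T)$ of maximal simplices satisfies
\begin{equation}\label{eq:fT}
f(T)=O\bigl(\vol(A)^{\frac{d-1}{d+1}}\bigr),\qquad
f(T)=O\bigl(\vol(A)^{\frac{d-2}{d}}\bigr)\ \text{ for homogeneous }A.
\end{equation}
For $g\in T$ let $F(g)$ be the smallest face of $C$ containing the $a_j$ with
$j\in g$.

We replace $\beta$ by the real vector
$\gamma=\operatorname{Re}\beta+\zeta\operatorname{Im}\beta$, where
$\zeta\in\RR$ avoids a countable set. We can then assume that, for every
$\lambda\in\ZZ^d$, every real linear form $h$ and every face $F$,
\begin{equation}\label{eq:gamma}
h(\lambda-\gamma)\ne0\ \Rightarrow\ h(\lambda-\beta)\ne0,\qquad
\gamma\in\lambda+\RR F\ \Rightarrow\ \beta\in\lambda+\CC F .
\end{equation}
Let $\cB$ be the finite set of $\alpha\in[0,1)^W$ such that
\[
\sigma_\alpha=\supp\alpha\in T\qquad\text{and}\qquad
\lambda_\alpha=\gamma+A\alpha\in\ZZ^d .
\]
Let $f_\alpha$ be the number of maximal simplices containing $\sigma_\alpha$.
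A maximal simplex $\tau$ contains the support of exactly $|\det A_\tau|$
elements of $\cB$, so
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\cB}f_\alpha=\vol(A).
\end{equation}

Let $\Lambda_\alpha$ be the link of $\sigma_\alpha$ in $T$, and let
$\CC[\Lambda_\alpha]$ be its Stanley--Reisner ring in variables $y_j$. This
ring is Cohen--Macaulay. The forms $\sum_jh(a_j)y_j$, with $h$ vanishing on
the columns in $\sigma_\alpha$, generate a polynomial ring $R_\alpha$ in
$d-|\sigma_\alpha|$ variables over which it is free of rank $f_\alpha$. Let
$I_\alpha\subseteq\CC[\Lambda_\alpha]$ be the squarefree monomial ideal
spanned by the $y^u$ with
\[
\lambda_\alpha\in\NN A+\ZZ F(\sigma_\alpha\cup\supp u).
\]
It contains the monomial of each maximal face of $\Lambda_\alpha$, so it too
has rank $f_\alpha$. Write $\mu(I_\alpha)$ for its minimal number of
generators over $R_\alpha$.

The next proof discards irrelevant degrees, as in \cite{Ber}, and then
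degenerates along $T$, as in \cite{SST,BoH}. The degeneration is centered at
$\gamma$ instead of at the origin.

\begin{lemma}\label{lem:degen}
We have $\rk(H_A(\beta))\le\sum_{\alpha\in\cB}\mu(I_\alpha)$.
\end{lemma}

\begin{proof}
Let $M\subseteq\KK[\NN A]$ be the ideal spanned by the $t^m$ with
$m\in\gamma+C$. It is reached from $\KK[\NN A]$ by imposing the inequalities
$h(m)\ge h(\gamma)$ one at a time, where $h$ runs over the integral inner
facet normals of $C$. On each successive quotient, $h(m)$ takes finitely many
values, all less than $h(\gamma)$. The operator $D_h$ is triangular with
respect to these values, with diagonal entries $h(m-\beta)\ne0$, so it is
invertible. Hence $H_0(M)$ maps onto $H_0(\KK[\NN A])$.

Let $M_N$ be spanned by the $t^m\in M$ with $m\in\gamma+N\Delta_A$. Then
$D_iM_{N-1}\subseteq M_N$. By \eqref{eq:rank}, for large $N$ the rank is at
most the dimension of the cokernel of the finite matrix
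\[
(D_1,\dots,D_d):M_{N-1}^d\longrightarrow M_N .
\]
Specializing $x$, or passing to a limit, can only increase this dimension. Put
$w_j=\psi(a_j)$ for $j\in W$, and $w_j=\psi(a_j)+1$ otherwise. Set
$x_j=\varepsilon^{w_j}$ and use the basis $\varepsilon^{\psi(m-\gamma)}t^m$.
The entry of $D_i$ from $m$ to $m+a_j$ becomes $a_{ij}$ times $\varepsilon$ to
the power
\[
w_j+\psi(m-\gamma)-\psi(m+a_j-\gamma)\ge0 .
\]
Equality holds exactly when $j\in W$ and the vectors $a_j$ and $m-\gamma$ lie
in a common cone of $T$. Now let $\varepsilon\to0$.

To describe the limit, write $m=\gamma+Av$ with $v\in\RR_{\ge0}^W$ and
$\supp v\in T$, and rename the corresponding basis element $y^v$. These
elements span a module $\overline M$ over $\CC[T]$, in which
$y_jy^v=y^{v+\be_j}$ if $\supp v\cup\{j\}\in T$ and $y_jy^v=0$ otherwise. The
limit operators are
\[
\overline D_iy^v=(m_i-\beta_i)y^v+\theta_iy^v,\qquad
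\theta_i=\sum_{j\in W}a_{ij}y_j .
\]
Sorting by the fractional part of $v$ gives
$\overline M=\bigoplus_{\alpha\in\cB}y^\alpha J_\alpha$, where $J_\alpha$ is a
monomial ideal in the Stanley--Reisner ring of the star of $\sigma_\alpha$.

The condition $m\in\gamma+N\Delta_A$ reads $\sum v_j\le N$. The $\theta_i$
form a system of parameters of $\CC[T]$, so their Koszul complex on the
finitely generated module $\overline M$ is exact in large degrees. They are
the leading parts of the $\overline D_i$. Hence for large $N$ the cokernel of
the limit matrix is $H_0(\overline M)=\bigoplus_\alpha H_0(y^\alpha J_\alpha)$,
where homology is now taken with respect to the $\overline D_i$.

Fix $\alpha$, and put $\widetilde J=I_\alpha\otimes\CC[y_j:j\in\sigma_\alpha]$.
Thus $y^\alpha\widetilde J$ is spanned by the $y^v$ with fractional part
$\alpha$ and $\gamma+Av\in\NN A+\ZZ F(\supp v)$. It contains
$y^\alpha J_\alpha$, and the $\overline D_i$ act on it by the same formula.
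The quotient has a finite monomial filtration with pieces
$y^v\,\CC[y_j:j\in g]$, where $g\cup\supp v\in T$.

For such a piece, $\supp v\not\subseteq g$. Otherwise
$\gamma+Av\in\NN A+\ZZ F(g)$. Since $\sum_{j\in g}a_j$ lies in the relative
interior of $F(g)$, adding a large multiple of it would give a point of
$\NN A$, and the piece would contain a monomial of $y^\alpha J_\alpha$. So we
can pick $j\in\supp v\setminus g$. Choose a real linear form $h$ with
$h(a_j)=1$ that vanishes on the other columns in $g\cup\supp v$. Then
$\overline D_h$ acts on the piece as the scalar $h(m-\beta)$, where
$m=\gamma+Av$. This scalar is nonzero by \eqref{eq:gamma}, as
$h(m-\gamma)=v_j>0$.

The quotient therefore has no Koszul homology, and
$H_0(y^\alpha J_\alpha)\cong H_0(y^\alpha\widetilde J)$. Passing to leading
parts once more,
\[
\dim H_0(y^\alpha\widetilde J)\le
\dim\widetilde J/(\theta_1,\dots,\theta_d)\widetilde J=\mu(I_\alpha).
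\]
For the last equality, use $|\sigma_\alpha|$ combinations of the $\theta_i$ to
eliminate the variables $y_j$ with $j\in\sigma_\alpha$.
\end{proof}

We use the following facts on squarefree modules over a polynomial ring
\cite{Yan}. They include the ideals $I_\alpha$. They are $\NN^W$-graded, and
their $\Ext$ modules into the canonical module are again squarefree. In
particular their local cohomology vanishes in positive degrees. The Krull
dimension of a squarefree module is the largest $|g|$ such that the module is
nonzero in degree $\sum_{j\in g}\be_j$.

\begin{lemma}\label{lem:locus}
If $\dim_\beta\cE(A)\le e$, then the non-free locus of the $R_\alpha$-module
$I_\alpha$ has dimension at most $e-|\sigma_\alpha|$. In particular $I_\alpha$
is free when $|\sigma_\alpha|>e$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\alpha$ and $\lambda=\lambda_\alpha$. The non-free locus
is the support of the graded duals of the $H^i_\fm(I_\alpha)$ with
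$i<d-|\sigma|$. Let $g\in\Lambda_\alpha$ and $F=F(\sigma\cup g)$. In degree
$-\sum_{j\in g}\be_j$, the \v Cech complex of $I_\alpha$ has one basis
element, in position $|g'|$, for each face $g'\supseteq g$ of $\Lambda_\alpha$
with $\lambda\in\NN A+\ZZ F(\sigma\cup g')$. The relative interiors of the
corresponding cones $\RR_{\ge0}A_{\sigma\cup g'}+\RR A_{\sigma\cup g}$ form a
cell decomposition of $U(F,\lambda)$. Hence
\begin{equation}\label{eq:hochster}
H^i_\fm(I_\alpha)_{-\sum_{j\in g}\be_j}\cong
H^{i+|\sigma|}_c(U(F,\lambda)).
\end{equation}
If this is nonzero with $i<d-|\sigma|$, then $\lambda+\CC F\subseteq\cE(A)$ by
Lemma~\ref{lem:E}. This subspace contains $\beta$, by \eqref{eq:gamma} and
because $\gamma=\lambda-A\alpha\in\lambda+\RR F$. So
$|\sigma|+|g|\le\dim F\le e$.
\end{proof}

To pass from the non-free locus to the number of generators, we need an
inequality for pure resolutions. Recall that a Cohen--Macaulay module with a
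pure resolution whose degrees form the set $Z$ has Betti numbers proportional
to
\[
\pi_s=\prod_{s'\in Z\setminus\{s\}}|s-s'|^{-1}\qquad(s\in Z),
\]
by the Herzog--K\"uhl equations \cite[\S4.1]{BH}.

\begin{lemma}\label{lem:pure}
Let $Z\subseteq\{0,\dots,\delta\}$. Let $a\in Z$, and suppose that the
elements of $Z$ below $a$ are $s_1>s_2>\cdots$, with at least one such
element. Put $k=a-s_1$. Then
\[
\pi_a\le\binom\delta k\,(\pi_{s_1}-\pi_{s_2}+\pi_{s_3}-\cdots).
\]
\end{lemma}

\begin{proof}
Let $X_s$, for $s\in Z\setminus\{a\}$, be independent exponential random
variables of mean one, and let $Y=\sum_sX_s/(s-a)$. For imaginary $z$, partial
fractions give
\[
\mathbb E\,e^{zY}=\prod_s\frac{s-a}{s-a-z}=\sum_sc_s\,\frac{s-a}{s-a-z},
\qquad c_s=\prod_{s'\ne a,s}\frac{s'-a}{s'-s}.
\]
So the law of $Y$ is the linear combination of the laws of the $X_s/(s-a)$
with coefficients $c_s$. Since $c_{s_i}=(-1)^{i-1}\pi_{s_i}/\pi_a$, we get
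\[
\Pr(Y<0)=(\pi_{s_1}-\pi_{s_2}+\cdots)/\pi_a .
\]
On the other hand $Y<0$ whenever $X_{s_1}/k>\sum_{s>a}X_s/(s-a)$. This event
has probability
\[
\prod_{s\in Z,\ s>a}\frac{s-a}{s-a+k}\ \ge\ \prod_{i=1}^{\delta-a}\frac i{i+k}
=\binom{\delta-a+k}{k}^{-1}\ \ge\ \binom\delta k^{-1},
\]
where the last step uses $k\le a$.
\end{proof}

We apply the following case of a theorem of Eisenbud and Erman
\cite[Theorem~3.1]{EE}, namely that of the codimension sequence
$(\dots,c,c,\infty,\infty,\dots)$. Let $c\ge1$, and consider a bounded minimal
graded complex of finitely generated free modules over a standard graded
polynomial ring. Suppose that it is exact in homological positions $\ge0$ and
that its homology has codimension at least $c$. Then its Betti table is a
positive combination of Betti tables of homologically shifted pure resolutions
of Cohen--Macaulay modules, each of which starts in a position $\le-1$ and has
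length at least $c$.

\begin{lemma}\label{lem:gens}
If $\dim_\beta\cE(A)\le e\le d-2$, then
\[
\mu(I_\alpha)\le
b\bigl(d-|\sigma_\alpha|,\ e+1-|\sigma_\alpha|\bigr)\,f_\alpha .
\]
\end{lemma}

\begin{proof}
Write $I=I_\alpha$, $R=R_\alpha$, $\delta=d-|\sigma_\alpha|$ and
$e'=e-|\sigma_\alpha|$. If $e'<0$ then $I$ is free, so assume $e'\ge0$.

Let $M$ be either $I$ or $\Hom_R(I,R(-\delta))$. Both are squarefree modules.
The \v Cech--Koszul spectral sequence shows that $\Tor^R_p(M,\CC)$ is built
from subquotients of the modules
\begin{equation}\label{eq:ss}
H^i_\fm(M)\otimes\textstyle\bigwedge^{p+i}R_1 .
\end{equation}
These vanish in degrees above $\delta$. As $M$ lives in degrees $\ge0$, all
generators in its minimal $R$-resolution have degrees in $[0,\delta]$.

Let $P_\bullet\to I$ and $P'_\bullet\to I^*=\Hom_R(I,R)$ be minimal free
resolutions. Splice them, using $I\to I^{**}\subseteq(P'_0)^*$, into a complex
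\[
\cdots\to P_1\to P_0\to(P'_0)^*\to(P'_1)^*\to\cdots
\]
with $P_0$ in position $0$. All its generators have degrees in $[0,\delta]$.
It is exact in positions $\ge0$, because $I$ is torsion-free. It is exact
wherever $I$ is locally free, so by Lemma~\ref{lem:locus} its homology has
codimension at least $\delta-e'\ge2$.

The numbers $\mu(I)=\rk P_0$ and $f_\alpha=\sum_{p\ge0}(-1)^p\rk P_p$ depend
linearly on the ranks of the terms. The complex is the direct sum of a minimal
complex and trivial complexes in positions $0$ and $-1$. Each trivial summand
contributes $1$ to both numbers. Decompose the Betti table of the minimal
complex by the theorem of Eisenbud and Erman. A pure table that ends before
position $0$ contributes nothing. Any other has a degree $a$ in position $0$
and degrees $s_1>s_2>\cdots$ in positions $-1,-2,\dots$. The alternating sum
of all its entries is zero, so its contributions to $\mu(I)$ and $f_\alpha$
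are in the ratio
\[
\pi_a:(\pi_{s_1}-\pi_{s_2}+\cdots).
\]
Its degrees include at least $\delta-e'+1$ of the numbers $0,\dots,\delta$.
Hence $a-s_1\le e'+1$, and Lemma~\ref{lem:pure} bounds the ratio by
$b(\delta,e'+1)$.
\end{proof}

It remains to add up these estimates.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The number $b(d-k,e+1-k)$ does not increase with $k$. So
Lemmas~\ref{lem:degen} and~\ref{lem:gens}, together with \eqref{eq:sum}, give
(1).

Every $\alpha\ne0$ contributes at most $b(d-1,e)f_\alpha$. If $0\in\cB$, it
contributes at most $b(d,e+1)f(T)$. With \eqref{eq:fT} this gives (2).

Let $A$ be homogeneous. The linear form that equals $1$ on the columns is
integral, so for each $j$ at most one $\alpha\in\cB$ has
$\sigma_\alpha\subseteq\{j\}$. Hence the $f_\alpha$ with $|\sigma_\alpha|\le1$
sum to at most $d\,f(T)$. Every other $\alpha$ contributes at most
$b(d-2,e-1)f_\alpha$. With \eqref{eq:fT} this gives (3).

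For the optimality of (2) when $e\ge1$, use the matrix $A$ of
Proposition~\ref{prop:series} with $r=d-1$ and $k=\min(e,\lfloor r/2\rfloor)$.
For (3) when $e\ge2$, use $A'$ with $r=d-2$ and
$k=\min(e-1,\lfloor r/2\rfloor)$. These matrices have $2d-1$ and $2d-2$
columns, and their volumes tend to infinity with $p$. In the remaining cases
the coefficient is $1$. It cannot be lowered, because the rank is at least the
volume and the matrices of Theorem~\ref{thm:isolated}(1) have unbounded
volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}\textup{(2)}]
By Lemma~\ref{lem:locus} with $e=0$, every $I_\alpha$ with $\alpha\ne0$ is
free. Since the jump is positive, Lemma~\ref{lem:degen} and \eqref{eq:sum}
show that $0\in\cB$ and that the jump is at most $\mu(I_0)-f_0$. This is the
rank of the first syzygy module of $I_0$, so it is at most
$\dim\Tor_1^{R_0}(I_0,\CC)$.

For $i<d$ the dual of $H^i_\fm(I_0)$ is a squarefree module of finite length,
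so it is concentrated in degree zero. By \eqref{eq:hochster} and
\eqref{eq:ss},
\[
\rk(H_A(\beta))-\vol(A)\le
\sum_{i<d}\binom d{i+1}\dim H^i_c\bigl(U(\{0\},\lambda_0)\bigr).
\]
The set $U(\{0\},\lambda_0)$ has at most one cell for each face of $C$. The
right side is therefore at most $2^d$ times the number of faces of $C$, and
Lemma~\ref{lem:faces} completes the proof.
\end{proof}

The last inequality also shows that an isolated jump is at most $2^{d+n}$. So
in Theorem~\ref{thm:isolated}(1) the number of columns has to grow with
$\kappa$.

\end{document}
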